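# Time reversibility and the conjugate pairing rule of Lyapunov spectra for thermostatted systems under shear

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the conjugate pairing rule for the Sllod tangent dynamics with constant friction and a general stationary random interaction. At nonzero friction and shear, an ergodic process gives exact pairing for every pair interaction that it drives if and only if it is statistically time reversible. We then solve exactly an irreversible model in which all particles are coupled, for every particle number and in the thermodynamic limit. At small shear rate $\gamma$ its deviation from pairing is of order $\gamma^4$ in the interior of the spectrum, with an explicit nonzero coefficient. For the largest and smallest exponents the deviation is of order $|\gamma|^3$, which exceeds the known fourth-order estimate. A variant with uniformly bounded interactions has a deviation of order one at arbitrarily small shear.

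## I. Introduction

The Lyapunov exponents of a Hamiltonian system occur in pairs of opposite sign. In many thermostatted systems the pairs survive, and each sums to minus the mean friction coefficient. This is the conjugate pairing rule [1,2]. It reduces the calculation of a transport coefficient to that of the two extreme exponents [2]. It is a theorem for iso-kinetic systems driven by potential fields [3,4].

Shear flow, described by the Sllod equations, lies outside that theorem. Simulations have been reported both against the rule [5] and in its favor [6]. Panja and van Zon [7] argued that in a large sheared gas every pair obeys the rule up to $O(\gamma^4)$. Their argument assumes a power series in $\gamma$, and it passes from finite to infinite times heuristically.

Taniguchi and Morriss [8] obtained exact pairing when the friction is constant and the interaction matrix is a Gaussian white noise. Their exponents are growth rates of mean squares, which in general differ from the almost sure exponents [9]. They left open the case of general random interactions, particularly those with long memory. In a different setting, Fouxon and Horvai [10] showed that the exponents of inertial particles are paired if the statistics of the fluid strain are invariant under time reversal or under transposition. These are sufficient conditions only.

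The purpose of this paper is to answer the question of Ref. [8] for the almost sure exponents, and to calculate the deviation when the rule fails. We first carry the Fouxon–Horvai argument over to the Sllod dynamics. The main results follow it. Theorem 1 shows that time reversibility is also necessary. Theorem 2 gives the full spectrum of an irreversible many-particle model. Theorems 3 and 4 show that the fourth order of Ref. [7] is attained, but is not a general upper bound.

## II. Thermostatted System with a Shear Field and Reduction of its Tangent Vector Dynamics

Consider $N$ particles of unit mass in the plane. In the vectors $q$ and $p$ we list all $x$ components before all $y$ components. The Sllod equations are

$$\dot q=p+\gamma\Xi q,\qquad \dot p=-\frac{\partial U}{\partial q}-(\gamma\Xi+\alpha)p,\qquad \Xi=\begin{pmatrix}0&I\\0&0\end{pmatrix}.$$

The iso-kinetic friction $\alpha$ has fluctuations of order $N^{-1/2}$ [11], and as in Refs. [7,8] we take it to be constant. The tangent dynamics is then

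$$\delta\dot q=\delta p+\gamma\Xi\,\delta q,\qquad \delta\dot p=R(t)\,\delta q-(\gamma\Xi+\alpha)\,\delta p, \tag{1}$$

where $R=-\partial^2U/\partial q\,\partial q$ is a prescribed stationary random symmetric matrix. All our results concern Eq. (1).

Put $\xi=e^{\alpha t/2}\delta q$ and $g=\alpha\gamma$. Eliminating $\delta p$ and using $\Xi^2=0$ gives

$$\ddot\xi=B(t)\xi,\qquad B=R+\frac{\alpha^2}{4}+g\,\Xi . \tag{2}$$

The vector $(\xi,\dot\xi)$ is $e^{\alpha t/2}$ times a constant invertible linear image of $(\delta q,\delta p)$. If $\lambda_1\ge\dots\ge\lambda_{4N}$ are the almost sure exponents of Eq. (1), those of Eq. (2) are therefore $\chi_j=\lambda_j+\alpha/2$. The pairing rule is the vanishing of all the deviations

$$\Delta_j\equiv\lambda_j+\lambda_{4N+1-j}+\alpha=\chi_j+\chi_{4N+1-j}.$$

We write $\Sigma=\Xi+\Xi^T$ and $J=\Xi-\Xi^T$. The matrix $\Sigma$ exchanges the two axes, and $J^2=-I$.

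We call $R$ a *pair interaction* if

$$R=\begin{pmatrix}R_1&R_2\\R_2&R_3\end{pmatrix},$$

where the $R_i$ are symmetric and annihilate $(1,\dots,1)^T$. These are exactly the matrices arising from potentials $\frac12\sum_{a<b}(q_a-q_b)^TK_{ab}(t)(q_a-q_b)$ with symmetric $2\times2$ matrices $K_{ab}$.

For a pair interaction the center of mass decouples and contributes $\chi=\pm\alpha/2$, each twice. There remain $n=N-1$ *internal* modes. In an orthonormal basis of these modes, $\Xi$ keeps its form and the $R_i$ are arbitrary symmetric $n\times n$ matrices.

## III. Random Interactions and the Time-Reversed Tangent Vector Dynamics

To include white noise and impulses, we write $R=dH/dt$. We assume that $H(0)=0$, that $H$ is right continuous with left limits, and that it has stationary ergodic increments with $\langle\sup_{0\le t\le1}\|H(t)\|^2\rangle<\infty$. Appendix A shows that Eq. (2) then has a propagator $M(T)$ for $(\xi,\dot\xi)$ and well-defined exponents.

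Let $\chi_j(T)$ be $1/T$ times the logarithm of the $j$-th singular value of $M(T)$. Write $R^{\rm r}(t)=R(-t)$ for the reversed process. Appendix A also shows that

$$\chi_j[R^{\rm r}]=\chi_j[\Sigma R\Sigma]=-\chi_{4N+1-j}[R], \tag{3}$$

and that the same relations hold in joint law at finite $T$. This gives the Sllod version of the result of Ref. [10].

**Proposition 1.** *Suppose that $R$ has the same law as $R^{\rm r}$, or the same law as $\Sigma R\Sigma$. Then $(\chi_j(T))_j$ and $(-\chi_{4N+1-j}(T))_j$ have the same law for every $T$. In particular $\Delta_j=0$ for all $j$, $N$, $\alpha$ and $\gamma$.*

The first hypothesis covers every white noise of finite variance, Gaussian or not, and hence the model of Ref. [8]. It covers every function of an ergodic Markov process obeying detailed balance, subject to the moment condition. It also covers Gaussian processes with covariance $D_{jkln}f(t-t')$, where $f$ is even and continuous and tends to zero, however slowly. Long memory by itself thus never breaks the rule.

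## IV. Necessary and Sufficient Condition for the Conjugate Pairing Rule

A particular irreversible $R$ can be paired, for example through the second hypothesis of Proposition 1. We therefore ask which sources of randomness guarantee pairing, however they enter the interaction.

Let $Y(t)$ be a jointly measurable, stationary, ergodic process with values in any measurable space. It is *reversible* if $Y(t)$ and $Y(-t)$ have the same law as processes. An interaction is *driven by $Y$* if $R(t)=F(Y(t))$ with $F$ bounded and measurable.

**Theorem 1.** *Let $\alpha\gamma\neq0$. The pairing rule holds for all $N$ and all pair interactions driven by $Y$ if and only if $Y$ is reversible.*

*If $Y$ is not reversible, there are $N_0$ and $\Delta\ne0$ with the following property. For every $N\ge N_0$, some pair interaction driven by $Y$, with norm bounded independently of $N$, has $\Delta_j=\Delta$ for all $j\le N/N_0$.*

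Sufficiency follows from Proposition 1. Necessity is proved in Appendix B, by the following mechanism. The matrix $R$ couples two coordinates equally in both directions, whereas $g\Xi$ couples $y$ to $x$ in one direction only. A chain of symmetric couplings closed by the shear is thus a loop that can be traversed in only one sense. The largest exponent responds to a time-ordered correlation of $Y$ around this loop, and the smallest responds to the reversed correlation.

The violation affects a positive fraction of the spectrum, so it survives the thermodynamic limit. No Gaussian, Markov or mixing property of $Y$ is needed.

## V. Lyapunov Spectrum of a Solvable Irreversible Model

### A. Factorization of the tangent vector dynamics

Represent an internal vector by $z=\xi_x-i\xi_y\in\mathbb C^n$, so that $J$ is multiplication by $i$. Let $t_j=j+\theta$, with $\theta$ uniform on $[0,1)$, and let $U_j$ be independent Haar unitary $n\times n$ matrices. Let $\rho$ be a smooth real function on $[0,1]$ that vanishes near both ends and satisfies $\rho(1-t)=\rho(t)$. Define a train of random pulses by

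$$P(t)z=\rho(t-t_j)\,e^{2i\nu(t-t_j)}\,U_jU_j^T\bar z,\qquad t_j\le t<t_{j+1}. \tag{4}$$

As a real matrix, $P$ is a pair interaction with $PJ=-JP$ and $P^2=\rho^2I$. Its principal axes turn at the rate $\nu$.

Take scalar functions with $\dot\omega+2\sigma\omega=g/2$, and put $Q=\sigma+\omega J+P$. Define the pair interaction

$$R=\Big(\dot\sigma+\sigma^2-\omega^2+\rho^2-\frac{\alpha^2}{4}\Big)I+\dot P+2\sigma P-\frac g2\Sigma \tag{5}$$

on the internal modes. Since $\Xi=(\Sigma+J)/2$, direct substitution gives $B=\dot Q+Q^2$. With $v=\dot\xi-Q\xi$, Eq. (2) takes the classical Riccati-factorized form

$$\dot\xi=Q\xi+v,\qquad \dot v=-Qv . \tag{6}$$

The model is specified by

$$\omega=1,\qquad \sigma=\alpha\gamma/4,\qquad \nu=\gamma/2 .$$

Thus the interaction turns with the angular velocity of the flow. It is stationary, ergodic and smooth, and its norm is bounded independently of $N$. It couples all pairs of particles, and its law is invariant under their permutations.

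At $\alpha=\gamma=0$ the model is isotropic and reversible. Indeed, a rotation multiplies $U_j$ by a phase, and the sign of $\dot\rho$ under time reversal is absorbed by $U_j\to iU_j$. For small $\gamma$ and $\alpha=O(\gamma^2)$, the interaction differs from this equilibrium one by $O(\gamma)$, uniformly in $t$ and $N$.

### B. The full spectrum

The scalar equation

$$\dot\zeta=i\zeta+\rho(t)e^{2i\nu t}\bar\zeta \tag{7}$$

preserves area. Hence $\zeta(1)=a\zeta(0)+b\bar\zeta(0)$ with $|a|^2-|b|^2=1$. Put $c(\nu)=|a|^2+|b|^2$ and $c_\pm=c(\pm\nu)$.

For $1\le k\le n$, let $Z^{[k]}$ be the upper left $k\times k$ corner of the circular orthogonal matrix $Z=U^TU$, with $U$ Haar unitary. Define $\mu_k(c)$ by

$$\mu_1(c)+\dots+\mu_k(c)=\tfrac12\Big\langle\ln\det\big[cI+\sqrt{c^2-1}\,\mathrm{Re}\,Z^{[k]}\big]\Big\rangle . \tag{8}$$

For $c>1$ define also

$$h(\chi;c)=\frac{\sinh2\chi}{c-\cosh2\chi}\quad\text{for }|\chi|\le\tfrac12\ln c,$$

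and $h=\mathrm{sgn}\,\chi$ otherwise.

**Theorem 2.** *For all $N\ge2$, $\alpha$ and $\gamma$, the $4n$ internal exponents $\chi$ of the model are*

$$\sigma\pm\mu_k(c_+),\qquad -\sigma\pm\mu_k(c_-),\qquad k=1,\dots,n. \tag{9}$$

*If $c_\pm>1$, the fraction of exponents below $\chi$ converges, as $N\to\infty$, to*

$$\tfrac12+\tfrac14\big[h(\chi-\sigma;c_+)+h(\chi+\sigma;c_-)\big]. \tag{10}$$

The proof is in Appendix C. The limit $t\to\infty$ is taken before $N\to\infty$, and no expansion in the shear rate or the interaction strength is made.

The spectrum consists of two symmetric bands with opposite centers. Irreversibility gives the bands different widths, and this destroys the pairing.

### C. Small shear rates

Write $c_0=c(0)$ and $c_1=c'(0)$. For the rectangular pulse $\rho=1$, the substitution $\zeta=e^{i\nu t}\eta$ gives Eq. (7) constant coefficients, and

$$c(\nu)=1+2\Big(\frac{\sinh k}{k}\Big)^2,\qquad k^2=2\nu-\nu^2 .$$

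In this case $c_0=3$ and $c_1=4/3$. By the time-ordered series for Eq. (7), both numbers depend continuously on $\rho\in L^1$. We can therefore fix a smooth pulse with $c_0>1$ and $c_1>0$.

We give the friction the form required by heat balance near equilibrium, namely $\alpha=\alpha_2\gamma^2+o(\gamma^2)$ with $\alpha_2>0$.

**Theorem 3.** *(i) There is $\gamma_0>0$, independent of $N$, such that for $|\gamma|<\gamma_0$ and all $N\ge2$,*

$$\lambda_1+\lambda_{4N}=-\alpha+\tfrac12\alpha|\gamma| \tag{11}$$

*holds exactly.*

*(ii) Fix $u\in(0,1)$. Let $h(\chi^0;c_0)=u$ and $C=\cosh2\chi^0$. If $N\to\infty$ with $j/(2N)\to1-u$, then for small $\gamma\neq0$,*

$$\lim_{N\to\infty}\Delta_j=-\frac{c_1}{4}\,\frac{C^2+c_0C-2}{(c_0C-1)(c_0-C)}\;\alpha\gamma^2\,[1+O(\gamma)] . \tag{12}$$

The proof is in Appendix D. Since $1\le C<c_0$, the coefficient in Eq. (12) never vanishes. The interior deviation is therefore exactly of order $\gamma^4$.

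The deviation of the extreme pair is $\frac12\alpha_2|\gamma|^3$ to leading order. It is even in $\gamma$ but not analytic, so evenness does not remove the cubic term. A viscosity computed from this pair would have the relative error $|\gamma|/2$.

If the time scale of the interaction may depend on $\gamma$, the deviation need not be small at all.

**Theorem 4.** *There are constants $K,k_0>0$ with the following property. For all $N\ge2$, $|\alpha|\le1/4$ and $0<|\alpha\gamma|\le1$, some stationary ergodic pair interaction has $\|R(t)\|\le K$ and $|\Delta_1|\ge k_0$.*

This is also proved in Appendix D. The construction amplifies the small term $g\Xi$ over times of order $\ln(1/|g|)$. Amplification over long times also underlies the known discontinuity of Lyapunov exponents [12].

## VI. Conclusion and Remarks

For the random Sllod tangent dynamics, statistical time reversibility is exactly the property of the driving process that guarantees conjugate pairing. The Gaussian and white character of the noise in Ref. [8] is not needed. Without reversibility the rule can fail in the thermodynamic limit, even for a smooth, bounded interaction close to equilibrium.

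The argument of Ref. [7] uses two facts. The tangent dynamics is within $O(\gamma^3)$ of a conformally symplectic one, uniformly in $N$, and the spectrum is even in $\gamma$. The model of Sec. V has both properties. Equation (11) shows that they do not imply a fourth-order bound. Theorem 4 shows that the size of the perturbation alone implies no bound that vanishes with $\gamma$.

As in Ref. [8], the interaction here is prescribed and the friction is constant. We have not derived either from a deterministic fluid. The cubic law comes from two bands that coincide at equilibrium, and we do not claim it for hard spheres or other short-range forces.

## Appendix A: Tangent Vector Dynamics for Singular Interactions

Put $A_0=\alpha^2/4+g\Xi$ and introduce the quasi-derivative $w=\dot\xi-H\xi$ [13]. Equation (2) becomes

$$\dot\xi=H\xi+w,\qquad \dot w=A_0\xi-H\dot\xi . \tag{A1}$$

This is an ordinary linear system with coefficients bounded by a constant times $1+\|H\|^2$. For Brownian $H$ it agrees with both the Itô and the Stratonovich equation, because $\xi$ has finite variation. Gronwall's inequality makes $\sup_{t\le1}\ln\|M(t)^{\pm1}\|$ integrable. By Oseledets' theorem [14], $\chi_j(T)$ converges almost surely to a constant $\chi_j$.

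*Time reversal.* Let $\tilde H(t)=H(T)-H(T-t)$. On $[0,T]$ this has the law of the integral of $R^{\rm r}$. Almost surely there is no jump at $0$ or $T$. Substitution shows that

$$\tilde\xi(t)=\xi(T-t),\qquad \tilde w(t)=-w(T-t)-H(T)\,\xi(T-t)$$

solve Eq. (A1) with $\tilde H$. Hence $\tilde M(T)=\Theta M(T)^{-1}\Theta$, where $\Theta=\mathrm{diag}(I,-I)$. The singular values of $\tilde M(T)$ are thus the reciprocals of those of $M(T)$.

*Exchange of axes.* Let $\eta$ solve Eq. (A1) with $A_0^T$ in place of $A_0$. Because $H$ is symmetric, $\xi\cdot\dot\eta-\dot\xi\cdot\eta$ is constant. The propagator for $B^T$ is therefore orthogonally conjugate to $(M^T)^{-1}$. Since $\Sigma\Xi\Sigma=\Xi^T$, we have $B[\Sigma R\Sigma]=\Sigma B[R]^T\Sigma$. The singular values are again inverted.

These two identities give the finite-time statements, and $T\to\infty$ gives Eq. (3).

## Appendix B: Necessity of Time Reversibility

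Suppose that $Y$ is not reversible. Products of indicator functions determine finite-dimensional laws. Hence there are bounded functions $f_0,\dots,f_n$ for which

$$\mathcal C(s)=\Big\langle\prod_{k=0}^n f_k\big(Y(s_1+\dots+s_k)\big)\Big\rangle$$

differs at some $s\in(0,\infty)^n$ from the same correlation $\mathcal C^{\rm r}(s)$ of the reversed process. By inserting a factor $1$ we may assume $n\ge2$. Both correlations are continuous, since a bounded measurable stationary process is continuous in mean square. Put $N_0=n+1$.

**The interaction.** Among the internal coordinates of $N_0$ particles, single out the chain

$$(\xi_0,\dots,\xi_{n+1})=(x_1,\dots,x_n,y_n,y_1).$$

Give $R+\alpha^2/4$ the diagonal entries $\kappa^2$ at $\xi_0$, $-\Omega_k^2$ at $\xi_k$ for $1\le k\le n$, and $-1$ elsewhere. Here $\kappa>|\alpha|$ and $\Omega_k>0$. For $0\le k\le n$, link $\xi_k$ and $\xi_{k+1}$ by the symmetric entry $\epsilon_kf_k(Y(t))$. All other entries are zero.

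This is a pair interaction. The remaining $y$ coordinates are not driven and can be set to zero. The shear adds $g\xi_{n+1}$ to the equation for $\xi_0$, and $g\xi_n$ to the equation for $\xi_{n-1}$.

**The largest exponent.** We use a direct version of Ruelle's analyticity argument [15]. Seek a solution

$$\xi_0=\exp\int_0^t(\kappa+\phi)\,dt',\qquad \xi_k=w_k\xi_0 .$$

With $w_0=1$, $\epsilon_{n+1}=0$ and $\Omega_{n+1}=1$, Eq. (2) becomes

$$\dot\phi+2\kappa\phi+\phi^2=\epsilon_0f_0w_1+gw_{n+1},$$

$$\big[(\partial_t+\kappa+\phi)^2+\Omega_k^2\big]w_k=\epsilon_{k-1}f_{k-1}w_{k-1}+\epsilon_kf_kw_{k+1}+g\,\delta_{k,n-1}w_n , \tag{B1}$$

for $1\le k\le n+1$.

Regard this as a polynomial equation for $\phi\in W^{1,\infty}(\mathbb R)$ and $w_k\in W^{2,\infty}(\mathbb R)$. At $\epsilon=0$ it has the zero solution. Its linearization there is triangular, with diagonal operators $\partial_t+2\kappa$ and $D_k=(\partial_t+\kappa)^2+\Omega_k^2$. These are invertible, and $D_k^{-1}$ is convolution with

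$$G_k(s)=e^{-\kappa s}\,\frac{\sin\Omega_ks}{\Omega_k},\qquad s>0 .$$

The implicit function theorem gives a unique small solution, analytic in $\epsilon$, with bounds independent of the realization. The contraction that constructs it is measurable and commutes with time shifts, so the solution is stationary. By the ergodic theorem, $\kappa+\langle\phi\rangle$ is an exponent. It exceeds $3\kappa/4$ for small $\epsilon$.

At $\epsilon=0$ the internal generator has the simple eigenvalues $\pm\kappa$, and its other eigenvalues are imaginary. Gronwall's inequality on the second exterior power then bounds the sum of the two largest internal exponents by $5\kappa/4$ for small $\epsilon$. Only one of them can exceed $3\kappa/4$, so $\chi_1=\kappa+\langle\phi\rangle$.

**The loop coefficient.** The solution vanishes when $\epsilon_0=0$. Denote its $\epsilon_0$-derivative there by $(\phi',w')$. Averaging the first equation of (B1) gives $2\kappa\langle\phi'\rangle=g\langle w'_{n+1}\rangle$. The other equations become a linear system with operators $D_k$ and a single source $f_0$ at $k=1$.

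The Neumann series of this system is a sum over walks along the chain from site $1$ to site $n+1$. Such a walk crosses each of the links $1,\dots,n$ forward at least once. A backward step, including one caused by the shear, forces a repeated forward crossing. Only the direct walk therefore contributes to the coefficient of $\epsilon_1\cdots\epsilon_n$ in $w'_{n+1}$. That coefficient is

$$D_{n+1}^{-1}f_nD_n^{-1}f_{n-1}\cdots D_1^{-1}f_0 .$$

We average it, using $\int_0^\infty G_{n+1}\,ds=1/(\kappa^2+1)$. By Eq. (3), $\Delta_1=\chi_1[R]-\chi_1[R^{\rm r}]$. Consequently

$$\frac{\partial^{\,n+1}\Delta_1}{\partial\epsilon_0\cdots\partial\epsilon_n}\bigg|_{\epsilon=0}=\frac{g}{2\kappa(\kappa^2+1)}\int_{(0,\infty)^n}\prod_{k=1}^nG_k(s_k)\,\big[\mathcal C(s)-\mathcal C^{\rm r}(s)\big]\,ds . \tag{B2}$$

Up to a nonzero factor, this is the multiple sine transform of the nonzero integrable function $e^{-\kappa\sum s_k}(\mathcal C-\mathcal C^{\rm r})$. By uniqueness of that transform it is nonzero for some $\Omega_1,\dots,\Omega_n$. Hence $\Delta_1\ne0$ for some small $\epsilon$.

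For $N\ge N_0$, take $\lfloor N/N_0\rfloor$ copies of this cluster and leave the remaining particles free. Each extreme exponent is repeated $\lfloor N/N_0\rfloor$ times. This completes the proof of Theorem 1.

## Appendix C: Lyapunov Exponents for the Random Pulses

**Reduction to two blocks.** The exponents of the triangular system (6) are those of its two diagonal blocks together. To see this, recall that

$$\chi_1+\dots+\chi_k=\inf_TT^{-1}\big\langle\ln\|\wedge^kM(T)\|\big\rangle .$$

The exterior power for the diagonal system is the block diagonal part of that for the triangular system. This gives one inequality for the partial sums. Rescaling $v$ makes the off-diagonal block arbitrarily small without changing the exponents, and upper semicontinuity of the infimum gives the opposite inequality.

During pulse $j$ put $z=U_j\zeta$ and measure time from $t_j$. The two blocks become

$$\dot\zeta=\pm\big[(\sigma+i)\zeta+\rho e^{2i\nu t}\bar\zeta\,\big].$$

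After removal of the factor $e^{\pm\sigma t}$, the upper sign gives Eq. (7) in each component. The lower sign gives Eq. (7) for $i\bar\zeta$, with $\nu$ replaced by $-\nu$. One pulse therefore acts as $e^{\pm\sigma}U_jA_\pm U_j^{-1}$. Each $A_\pm$ has the form $A\zeta=a\zeta+b\bar\zeta$, with $|a|^2-|b|^2=1$ and $|a|^2+|b|^2=c_\pm$.

**Finite $n$.** We adapt Newman's method for rotation invariant products [16]. The maps $U_jAU_j^{-1}$ preserve the symplectic form $\mathrm{Im}\,z^\dagger z'$, so the exponents of their product occur in opposite pairs.

An isotropic real $k$-plane is the real span of the columns of an $n\times k$ matrix $W$ with $W^\dagger W=I$. The unitary group acts transitively on these planes. Whatever the past, $U_j^{-1}$ thus sends the current plane to a uniformly distributed one. The successive logarithmic volume increments are independent and identically distributed.

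The real Gram matrix of $AW$ is

$$cI+2\,\mathrm{Re}\,(a\bar b\,W^TW).$$

Here $2|ab|=\sqrt{c^2-1}$, the phase of $a\bar b$ can be absorbed into $W$, and $W^TW$ has the law of $Z^{[k]}$. Every fixed isotropic $k$-plane therefore grows almost surely at the rate (8).

A symplectic matrix has a singular value decomposition with unitary factors. Its maximal $k$-volume expansion, for $k\le n$, is hence attained on an isotropic plane. The exterior products representing such planes span a space with a finite basis of such products. It follows that (8) is the sum of the $k$ largest exponents. This proves Eq. (9), with $\mu_1\ge\dots\ge\mu_n\ge0$.

**Thermodynamic limit.** The matrix $T_n=cI+\sqrt{c^2-1}\,\mathrm{Re}\,Z$ is invariant in law under orthogonal conjugation. Its spectrum lies in a fixed compact subset of $(0,\infty)$. The eigenangles of $Z$ become uniformly distributed [17], so the limiting spectral law of $T_n$ is an arcsine law, with

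$$\psi(z)\equiv\lim_{n\to\infty}\frac1n\,\mathrm{tr}\,\frac{zT_n}{1-zT_n}=(1-2cz+z^2)^{-1/2}-1,\qquad z\le0 .$$

We use two published results.

1. Bounded orthogonally invariant matrices with a deterministic limiting spectral law are asymptotically free from deterministic projections [18].
2. Let a bounded positive invertible operator be free from a projection of trace $\tau$. The trace of the logarithm of its compression, taken on the range of the projection, is $-\int_0^\tau\ln S(-\tau')\,d\tau'$. Here $S(z)=(1+1/z)\psi^{-1}(z)$ (Ref. [19], Theorems 1 and 2).

For $k/n\to\tau\in(0,1)$, Eq. (8) divided by $n$ therefore tends to $\frac12\int_0^\tau\ln y\,d\tau'$, where $y(\tau)=1/S(-\tau)$. Monotonicity in $k$ then gives $\mu_k\to\frac12\ln y(\tau)$.

Substituting $z=-\tau/[(1-\tau)y]$ into $\psi(z)=-\tau$ yields

$$(2-\tau)y^2-2c(1-\tau)y-\tau=0 .$$

With $y=e^{2\mu}$ this reads $h(\mu;c)=1-\tau$. The numbers $\pm\mu_k(c)$ thus have the limiting distribution function $(1+h)/2$, and Eq. (10) follows.

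## Appendix D: Deviations from the Conjugate Pairing Rule

**The extreme pair.** The variable $X=\mathrm{Re}\,Z_{11}$ is symmetric, and $(1+X)/2$ has the beta law with parameters $(n/2,n/2)$. Hence $\langle X^2\rangle=1/(n+1)\le1/2$. Equation (8) gives

$$\mu_1(c)=\tfrac14\big\langle\ln[1+(1-X^2)(c^2-1)]\big\rangle,\qquad \frac{d\mu_1}{dc}\ge\frac{1}{4c}, \tag{D1}$$

for every $n$. Write $m_\pm=\mu_1(c_\pm)$. By Eq. (9), the largest and smallest internal exponents sum to

$$\max(m_++\sigma,\,m_--\sigma)-\max(m_+-\sigma,\,m_-+\sigma),$$

which equals

$$\mathrm{sgn}\big[\sigma(m_+-m_-)\big]\,\min\big(2|\sigma|,\,|m_+-m_-|\big). \tag{D2}$$

Now $c_+-c_-=c_1\gamma+O(\gamma^3)$. By Eq. (D1), for small $\gamma$ the difference $m_+-m_-$ has the sign of $\gamma$, and its modulus is at least a constant times $|\gamma|$, uniformly in $n$. In contrast, $\sigma=O(|\gamma|^3)$. Also $m_\pm\ge\frac14\ln c_\pm$, so the center of mass does not supply the extreme exponents. Equation (D2) thus gives $\Delta_1=2|\sigma|$, which is Eq. (11).

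**The interior.** By Eq. (10), $\chi_j$ tends to the solution $\chi(u;\sigma)$ of

$$h(\chi-\sigma;c_+)+h(\chi+\sigma;c_-)=2u .$$

Since $h$ is odd, $\chi_{4N+1-j}$ tends to $-\chi(u;-\sigma)$. The limiting deviation is therefore $\chi(u;\sigma)-\chi(u;-\sigma)$.

At $\chi^0$ we have

$$\partial_\chi h=\frac{2(c_0C-1)}{(c_0-C)^2}>0 .$$

The deviation is consequently analytic in $(\sigma,c_+,c_-)$ near $(0,c_0,c_0)$. It is odd in $\sigma$, and it vanishes when $c_+=c_-$. At $\sigma=0$, implicit differentiation gives

$$\partial_\sigma\chi=\frac{h'_+-h'_-}{h'_++h'_-},\qquad h'_\pm=\partial_\chi h(\chi;c_\pm).$$

It follows that

$$\lim_{N\to\infty}\Delta_j=\sigma(c_+-c_-)\big[\partial_c\ln\partial_\chi h(\chi^0;c_0)+O(\gamma)\big],$$

where

$$\partial_c\ln\partial_\chi h=\frac{C}{c_0C-1}-\frac{2}{c_0-C}=-\frac{C^2+c_0C-2}{(c_0C-1)(c_0-C)} .$$

This proves Eq. (12).

**Proof of Theorem 4.** The reflection $y\to-y$ lets us assume $g>0$. Fix $\nu$, independently of $\gamma$, with $c_+\neq c_-$. Put $L=\lceil\ln(4/g)\rceil$. Use Eq. (5) with a cycle of length $4L$ and a uniformly random time origin. The cycle has four stages, each of length $L$:

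1. $\omega=1$, and $L$ independent pulses (4) are applied.
2. $\ln\omega$ decreases smoothly to $\ln(g/4)$.
3. $\omega=g/4$.
4. $\ln\omega$ returns smoothly to $0$.

Set $P=0$ and $\rho=0$ in the last three stages. Rescaling a fixed smooth step keeps the first two derivatives of $\ln\omega$ bounded independently of $g$. The constraint on $\sigma$ gives

$$\sigma=\frac{g}{4\omega}-\frac12\frac{d\ln\omega}{dt}.$$

Since $g/4\le\omega\le1$, both $\sigma$ and $\dot\sigma$ are uniformly bounded, and so is $R$. The third stage ensures that the time average $\bar\sigma$ is at least $1/4$.

Outside the pulses, each diagonal block of Eq. (6) acts as multiplication by a complex scalar. Appendix C therefore applies and gives the internal exponents

$$\bar\sigma\pm\tfrac14\mu_k(c_+),\qquad -\bar\sigma\pm\tfrac14\mu_k(c_-).$$

The extreme ones exceed $|\alpha|/2$ in modulus. Equations (D1) and (D2) now yield

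$$|\Delta_1|\ge\min\Big\{\tfrac12,\ \tfrac1{16}\big|\ln(c_+/c_-)\big|\Big\},$$

independently of $N$, $\alpha$ and $\gamma$.
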